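\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\length}{length}
\newcommand{\A}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rP}{\mathrm{P}}

\begin{document}

\title[The P-moduli space of formal torsors]{A short construction of the
P-moduli space of formal torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

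\begin{abstract}
Tonini and Yasuda proved that, for every finite group $G$, the $G$-torsors
over the formal punctured disk have a strong P-moduli space. We deduce this
theorem directly from Hensel's lemma and Chevalley's theorem. The proof uses
no moduli stack, uniformization or ramification theory, and it applies to
every finite \'etale group scheme over $k((t))$. The same method shows that
the weighting functions of the wild McKay correspondence are locally
constructible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field and $G$ a finite group. When the characteristic $p$ of $k$
divides $|G|$, the $G$-torsors over $\Spec k((t))$ vary in families of
unbounded dimension. Harbater \cite{Har} studied their moduli for $p$-groups,
and Tonini and Yasuda \cite{TY1} obtained a moduli stack for semidirect
products $H\rtimes C$ with $H$ a $p$-group and $C$ cyclic of order prime to
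$p$. To treat all finite groups, they introduced in \cite{TY2} the weaker
notion of a P-moduli space. This space is the domain of the motivic integral
in the wild McKay correspondence \cite{Y1}. The aim of this paper is to give
an elementary proof of their existence theorem
\cite[Theorem 1.1]{TY2}:

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
For a field $k$, a finite group $G$ and a $k$-algebra $R$, let $\Delta_G(R)$
be the set of isomorphism classes of $G$-torsors over $R((t))$. Then some
countable disjoint union of affine $k$-varieties is a strong P-moduli space
for $\Delta_G$.
\end{thm}

Theorem \ref{thm:main} also covers subfunctors defined by locally
constructible properties and finite \'etale group schemes over $k$, as in
\cite[Theorem 8.9 and Corollary 8.10]{TY2}. In fact $G$ need only be defined
over $k((t))$.

The proof goes as follows. We establish two facts about torsors.
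\begin{itemize}
\item[(A)] The locus where two families have isomorphic geometric fibers is
constructible.
\item[(B)] Countably many families of finite type contain all geometric points
of $\Delta_G$.
\end{itemize}
For (A), an isomorphism is a root of a polynomial, and Hensel's lemma detects
such a root modulo a fixed power of $t$. For (B), we truncate an equation of
the torsor and recover the group action by Newton's method. Any functor
satisfying (A) and (B) has a strong P-moduli space. Indeed, after adding
slices of the families to the list in (B), each object occurs a finite nonzero
number of times in some family. The coefficients of a polynomial encoding
these occurrences are its coordinates in the moduli space.

The proof in \cite{TY2} starts from the moduli stacks of
\cite[Theorem A]{TY1} and their coarse spaces. It reduces to the groups
$H\rtimes C$ through the structure of inertia groups and a uniformization
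theorem, which rests on algebraization results of Elkik \cite{Elk} and
Gabber--Ramero \cite{GR}. It then forms quotients by P-actions of finite
groups. None of these steps is needed here, and we take only definitions from
\cite{TY2}.

The individual devices are classical. Slicing a set until it is finite and
then taking symmetric functions is a standard proof of Poizat's elimination of
imaginaries for algebraically closed fields \cite{Poi}; the slicing is due to
Lascar and Pillay, see \cite[Section 8.4]{TZ}. Beke \cite{Bek} used parameter
spaces for constructible equivalence relations in counting problems.
Truncation of equations goes back to Krasner \cite{Kra}, and Lemma
\ref{lem:eisenstein} is a form of Eisenstein's theorem on algebraic power
series \cite{Eis}. We note that Fried and M\'ezard \cite{FM} built parameter
spaces for covers of $\Spec k((t))$ with given ramification data, and that
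Yasuda \cite{Y2} related Eisenstein polynomials to the P-moduli spaces of
\cite{TY2}.

In the last section, which is not needed for Theorem \ref{thm:intro}, we also
reprove the local constructibility of the weighting functions $v$ and $w$
\cite[Theorem 9.8]{TY2}.

\section{Notation and conventions}

We fix a field $k$. The letter $K$ always stands for an algebraically closed
field over $k$. Products of schemes are taken over $k$, a \emph{variety} is an
integral $k$-scheme of finite type, and $0\in\NN$.

A \emph{functor} is a contravariant functor $\cF$ from affine $k$-schemes to
sets, and we write $\cF(R)$ for $\cF(\Spec R)$. An element $\eta\in\cF(Y)$ is
called a \emph{family} over $Y$. Its fiber at a geometric point $y\in Y(K)$ is
written $\eta(y)\in\cF(K)$.

We put $R((t))=R[[t]][t^{-1}]$. For a geometric point $y\colon R\to K$, a
subscript $y$ denotes base change along the induced map $R((t))\to K((t))$.

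We use the basic properties of finite \'etale morphisms freely. In particular,
an \'etale sheaf which is locally constant with finite values is represented
by a finite \'etale scheme. We also use the following two theorems.

\begin{thm}[{Chevalley, \cite[Tag 054K]{SP}}]
A finitely presented morphism of affine schemes maps constructible subsets to
constructible subsets.
\end{thm}

\begin{thm}[{Hensel's lemma, \cite[XII, Proposition 7.6]{Lan}}]
Let $\cO$ be a complete discrete valuation ring with valuation $\ord$. If
$f\in\cO[T]$ and $z\in\cO$ satisfy $\ord f(z)>2\ord f'(z)$, then $f$ has a
root $z'\in\cO$ with $\ord(z'-z)\ge\ord f(z)-2\ord f'(z)$.
\end{thm}

\section{Constructibility and P-moduli spaces}

In this section, we recall the relevant definitions from
\cite[Sections 3 and 4]{TY2} and show that (A) and (B) yield a strong P-moduli
space.

\subsection{Constructible conditions}

A subset $C$ of an affine $k$-scheme $Y$ is constructible if it is a finite
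Boolean combination of zero loci of regular functions. We write $C(K)$ for the
set of $y\in Y(K)$ with image in $C$.

\begin{defn}
A condition on the geometric points of $Y$ is \emph{constructible} if there is
a constructible subset $C\subseteq Y$ such that, for every $K$, the points of
$Y(K)$ satisfying the condition are exactly those of $C(K)$.
\end{defn}

Such conditions are stable under pullback and finite Boolean operations.
Constructibility can be checked on an affine open covering of $Y$, because $Y$
is quasi-compact.

\begin{lem}\label{lem:constructible}
Let $Y$ be an affine $k$-scheme.
\begin{enumerate}
\item For a constructible subset $C\subseteq Y$, there is a finitely presented
morphism of affine schemes $\widetilde C\to Y$ which maps $\widetilde C(K)$
bijectively onto $C(K)$ for all $K$. If $Y$ is of finite type, we can take
$\widetilde C$ to be a finite disjoint union of affine varieties.
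\item Let $V$ be an affine $k$-scheme of finite type and $\varphi(y,v)$ a
constructible condition on $Y\times V$. Then ``$\varphi(y,v)$ for some
$v\in V(K)$'' and ``$\varphi(y,v)$ for all $v\in V(K)$'' are constructible
conditions on $y\in Y(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $C$ is defined by functions $g_1,\dots,g_l$, then it is a disjoint
union of affine subschemes of the form
$\{g_j=0\text{ for }j\in J,\ g_j\ne0\text{ for }j\notin J\}$. Let
$\widetilde C$ be their coproduct. In the finite type case, subdivide them
into affine varieties by Noetherian induction.

(2) Let $C\subseteq Y\times V$ define $\varphi$. By the Nullstellensatz, a
point of $Y(K)$ lifts to $\widetilde C(K)$ exactly when it lies in the image
of $\widetilde C\to Y$. This image is constructible by Chevalley's theorem.
The second assertion follows by negation.
\end{proof}

In the situation of (1), we say that $\widetilde C$ \emph{represents} the
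condition defined by $C$.

For $q\in\NN^N$, let $M_q\subseteq\A^N_k$ be the closed subscheme
$x_1^{q_1}=\dots=x_N^{q_N}=1$. An exponent $q_j=0$ imposes no condition on
$x_j$.

\begin{lem}\label{lem:slice}
If $S\subseteq K^N$ is nonempty and constructible, then $S\cap M_q(K)$ is
finite and nonempty for some $q\in\NN^N$.
\end{lem}

\begin{proof}
The set $x_1(S)\subseteq K$ is constructible, hence finite or cofinite. In the
first case put $q_1=0$. In the second it contains a root of unity, and we let
$q_1$ be the order of that root. In both cases $S\cap\{x_1^{q_1}=1\}$ is a
nonempty constructible set on which $x_1$ takes finitely many values. Replace
$S$ by this set and continue with $x_2,\dots,x_N$.
\end{proof}

\subsection{An existence criterion}

\begin{defn}
A \emph{sur covering} of a scheme $Y$ is a jointly surjective collection of
morphisms $Z_j\to Y$ which are locally of finite presentation. For a functor
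or $k$-scheme $\cF$, let $\cF_F$ be its restriction $K\mapsto\cF(K)$ to
algebraically closed fields. A \emph{P-morphism} from a $k$-scheme $Y$ to
$\cF$ is a natural transformation $Y_F\to\cF_F$ whose pullback to each member
$Z_j$ of some sur covering is induced by a morphism $Z_j\to\cF$. One may take
the $Z_j$ affine. The P-morphisms $Y\to\cF$ form a set $\cF^{\rP}(Y)$, and
this defines a functor $\cF^{\rP}$.

A \emph{strong P-moduli space} for $\cF$ is a $k$-scheme $X$ with a morphism
$\cF\to X^{\rP}$ such that the map $\cF^{\rP}\to X^{\rP}$, given by
composition with $\cF_F\to(X^{\rP})_F=X_F$, is an isomorphism.
\end{defn}

Thus, to make $X$ a strong P-moduli space, it is enough to give an isomorphism
$\pi\colon\cF_F\to X_F$ such that composition with $\pi$ and with $\pi^{-1}$
preserves P-morphisms. The morphism $\cF\to X^{\rP}$ is then
$\eta\mapsto\pi\circ\eta_F$.

\begin{defn}
A \emph{locally constructible property} $\cQ$ for $\cF$ consists of subsets
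$\cQ(K)\subseteq\cF(K)$ such that the condition $\eta(y)\in\cQ(K)$ is
constructible for every family $\eta$. The families whose geometric fibers all
lie in $\cQ$ form a subfunctor $\cF^{\cQ}$. A function on the geometric points
of $\cF$ is \emph{locally constructible} if its level sets are locally
constructible properties.
\end{defn}

\begin{prop}\label{prop:criterion}
Let $\cF$ be a functor with the following properties.
\begin{itemize}
\item[(A)] For every affine $k$-scheme $Y$ and all $\eta,\eta'\in\cF(Y)$, the
condition $\eta(y)=\eta'(y)$ is constructible.
\item[(B)] There are countably many families $\xi_i\in\cF(V_i)$, with $V_i$
affine of finite type over $k$, such that $\coprod_iV_i(K)\to\cF(K)$ is
surjective for every $K$.
\end{itemize}
Then $\cF$ has a strong P-moduli space which is a countable disjoint union of
affine varieties. So does $\cF^{\cQ}$, for every locally constructible
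property $\cQ$.
\end{prop}

\begin{proof}
The functor $\cF^{\cQ}$ inherits (A). It satisfies (B) with $V_i$ replaced by
a scheme representing the condition $\xi_i(v)\in\cQ(K)$. Hence it suffices to
treat $\cF$.

\emph{A complete invariant.} Choose closed embeddings $V_i\subseteq\A^{N_i}_k$.
For $a\in\cF(K)$ put
\[
S_i(a)=\{v\in V_i(K)\mid\xi_i(v)=a\}.
\]
This is a constructible subset of $K^{N_i}$, by (A) for $Y=\Spec K\times V_i$.
Enlarge the list of families by adding the restrictions of $\xi_i$ to all
$V_i\cap M_q$. Then pair each family with each positive integer, and enumerate
the resulting triples as $(V_i,\xi_i,m_i)$, $i\in\NN$. By (B) and Lemma
\ref{lem:slice}, every $a\in\cF(K)$ satisfies $\#S_i(a)=m_i$ for some $i$.
Take the least such $i$ and set
\[
\pi(a)=\prod_{v\in S_i(a)}(U_0+v_1U_1+\dots+v_{N_i}U_{N_i})\in H_i(K),
\]
where $H_i$ is the affine space over $k$ of forms of degree $m_i$ in
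$U_0,\dots,U_{N_i}$. By unique factorization, this point of $\coprod_iH_i(K)$
determines the nonempty set $S_i(a)$, and hence $a$. So
$\pi\colon\cF(K)\to\coprod_iH_i(K)$ is injective.

\emph{Constructibility.} For every $\eta\in\cF(Y)$ and every $i$, the
condition
\begin{equation}\label{eq:graph}
\pi(\eta(y))=h,\qquad(y,h)\in(Y\times H_i)(K),
\end{equation}
is constructible. Indeed, it says that $\#S_j(\eta(y))\ne m_j$ for $j<i$, and
that $S_i(\eta(y))$ consists of $m_i$ distinct points whose linear forms have
product $h$. This statement is built from polynomial equations and the
conditions $\xi_j(v)=\eta(y)$, $j\le i$, by finitely many Boolean operations
and quantifiers over the sets $V_j(K)$. So (A) and Lemma
\ref{lem:constructible} apply.

It follows that $\pi$ is natural in $K$. To see this, view $a\in\cF(K)$ as a
family over $Y=\Spec K$, and let $\sigma\colon K\to K'$ be a $k$-embedding of
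algebraically closed fields. The geometric points $(\mathrm{id},\pi(a))$ and
$(\sigma,\sigma\pi(a))$ have the same image in $Y\times H_i$. The first
satisfies \eqref{eq:graph}, hence so does the second, that is,
$\pi(\sigma a)=\sigma\pi(a)$.

\emph{The moduli space.} Since $m_i\ge1$, a point $h\in H_i(K)$ lies in the
image of $\pi$ if and only if $h=\pi(\xi_i(v))$ for some $v\in V_i(K)$. By
Lemma \ref{lem:constructible}, this condition is constructible and is
represented by a finite disjoint union $X_i$ of affine varieties. Put
$X=\coprod_iX_i$. Then $\pi$ is an isomorphism $\cF_F\to X_F$.

For $\eta\in\cF(Y)$, let $\Gamma_i(\eta)$ represent the pullback of
\eqref{eq:graph} to $Y\times X_i$. The projections from these schemes are
finitely presented, and by construction:
\begin{enumerate}
\item the maps $\Gamma_i(\eta)\to Y$ form a sur covering, on which
$\pi\circ\eta_F$ is induced by the projections $\Gamma_i(\eta)\to X$;
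\item the maps $\Gamma_i(\xi_i)\to X$ form a sur covering, on which $\pi^{-1}$
is induced by the morphisms $\Gamma_i(\xi_i)\to V_i\to\cF$.
\end{enumerate}
Sur coverings are stable under composition and base change. A P-morphism
$\alpha$ to $\cF$ is sur locally given by a family, so $\pi\circ\alpha$ is a
P-morphism by (1). A P-morphism $\beta$ to $X$ is sur locally a morphism of
schemes. Pulling back the covering (2) along this morphism shows that
$\pi^{-1}\circ\beta$ is a P-morphism.
\end{proof}

\section{\'Etale algebras over Laurent series rings}

In this section, we prove four lemmas on finite \'etale algebras. The first
two will give (A) and the last two will give (B).

\begin{lem}\label{lem:primitive}
Let $R$ be a $k$-algebra and $E$ a finite \'etale $R((t))$-algebra of degree
$n\ge1$. For every point of $\Spec R$, there are an affine open neighborhood
$U$, an integer $c\ge0$ and an element $e\in E$ with characteristic polynomial
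$f\in R[[t]][T]$ such that, for all geometric points $y\in U(K)$,
\[
E_y=K((t))[e_y]\cong K((t))[T]/(f_y)\quad\text{and}\quad
t^c\in(f_y,f_y')\subseteq K[[t]][T].
\]
\end{lem}

\begin{proof}
Since $E$ is projective of rank $n$, characteristic polynomials are defined
and commute with base change. Let $y_0\colon R\to K$ be a geometric point over
the given point, and let $\Omega$ be an algebraic closure of $K((t))$. The $n$
homomorphisms of $K((t))$-algebras $E_{y_0}\to\Omega$ give $n$ distinct
$k((t))$-linear maps $E\to\Omega$. A vector space over the infinite field
$k((t))$ is not a finite union of proper subspaces, so these maps take
distinct values at some $e\in E$. After multiplying $e$ by a power of $t$, we
have $f\in R[[t]][T]$.

Let $\delta=\sum_j\delta_jt^j\in R[[t]]$ be the discriminant of $f$. As
$f_{y_0}$ has distinct roots, $y_0(\delta_c)\ne0$ for some $c$. Put
$U=\{\delta_c\ne0\}$. For a geometric point $y$ of $U$ we have
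$\ord\delta_y\le c$. Hence $f_y$ is separable, so that $e_y$ generates $E_y$.
Moreover $t^c\in(\delta_y)\subseteq(f_y,f_y')$.
\end{proof}

\begin{lem}\label{lem:point}
For $R$ and $E$ as above, the condition ``$\Spec E_y$ has a $K((t))$-rational
point'' is constructible on $\Spec R$.
\end{lem}

\begin{proof}
We may work on an open subset $U$ as in Lemma \ref{lem:primitive}. There the
condition says that $f_y$ has a root in $K((t))$. We claim that this holds if
and only if $f_y$ has a root in $K[t]/(t^{2c+1})$. A root in $K((t))$ lies in
$K[[t]]$, because $f_y$ is monic, and so it can be reduced. Conversely,
suppose that $z\in K[[t]]$ and $\ord f_y(z)>2c$. Since
$t^c\in(f_y(z),f_y'(z))$, we get $\ord f_y'(z)\le c$, and Hensel's lemma gives
a root.

The congruence $f(z_0+z_1t+\dots+z_{2c}t^{2c})\equiv0\pmod{t^{2c+1}}$ is a
finite system of polynomial equations over $R$ in $z_0,\dots,z_{2c}$. Its
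solvability is a constructible condition by Lemma \ref{lem:constructible}.
\end{proof}

\begin{lem}\label{lem:krasner}
Every finite \'etale $K((t))$-algebra $A$ of degree $n\ge1$ is isomorphic to
$K((t))[T]/(f)$ for some monic $f\in K[t][T]$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:primitive} with $R=K$, the algebra $A$ has a generator $e$
with characteristic polynomial $g\in K[[t]][T]$. Let $g_m\in K[t][T]$ be the
truncation of $g$ modulo $t^m$. Then $g_m(e)$ tends to $0$ and $g_m'(e)$ tends
to $g'(e)\in A^\times$. Now $A$ is a finite product of complete discretely
valued fields, in each of which $e$ is integral. Hensel's lemma in each factor
gives, for large $m$, roots $e_m\in A$ of $g_m$ which tend to $e$. For large
$m$, the elements $1,e_m,\dots,e_m^{n-1}$ still form a basis of $A$, and we
take $f=g_m$.
\end{proof}

\begin{lem}\label{lem:eisenstein}
Let $R\subseteq K$ be a subring and $W$ a finite \'etale $R((t))$-scheme.
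Every point of $W(K((t)))$ comes from $W(R'((t)))$ for some finitely generated
$R$-subalgebra $R'\subseteq K$.
\end{lem}

\begin{proof}
The point has finitely many coordinates in $K((t))$, each separable algebraic
over the fraction field of $R((t))$. So it suffices to show that a simple root
$z\in K((t))$ of a polynomial $h\in R((t))[T]$ lies in some $R'((t))$.

Let $\lambda t^l$ be the lowest term of $1/h'(z)$ and put
$\Phi(T)=T-\lambda t^lh(T)$. Then $\Phi(z)=z$ and $\ord\Phi'(z)\ge1$. By
Taylor expansion at $z$, there is an $m$ such that
\[
\ord(\Phi(x)-z)\ge\ord(x-z)+1\quad\text{whenever }\ord(x-z)\ge m.
\]
Choose a Laurent polynomial $x_0$ with $\ord(x_0-z)\ge m$, and let $R'$ be
generated over $R$ by $\lambda$ and the coefficients of $x_0$. The iterates of
$x_0$ under $\Phi$ lie in $R'((t))$ and converge to $z$. Each coefficient of
$z$ is therefore a coefficient of some iterate, and $z\in R'((t))$.
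\end{proof}

\section{The P-moduli space of formal torsors}

Let $G$ be a finite \'etale group scheme over $k((t))$, for example a finite
group or the base change of a finite \'etale group scheme over $k$. As before,
$\Delta_G(R)$ is the set of isomorphism classes of $G$-torsors over $R((t))$.
We identify a torsor with its coordinate ring.

\begin{thm}\label{thm:main}
The functor $\Delta_G$ has a strong P-moduli space which is a countable
disjoint union of affine $k$-varieties. The same holds for $\Delta_G^{\cQ}$,
for every locally constructible property $\cQ$.
\end{thm}

\begin{proof}
We check the hypotheses of Proposition \ref{prop:criterion}.

\emph{Property} (A). Let $A$ and $A'$ be $G$-torsors over $R((t))$. The sheaf
of torsor isomorphisms between them is \'etale locally isomorphic to $G$. It
is therefore represented by a finite \'etale $R((t))$-scheme $\Spec E$ of
degree $|G|$. We have $A_y\cong A'_y$ if and only if $\Spec E_y$ has a
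rational point, and this condition is constructible by Lemma \ref{lem:point}.

\emph{Property} (B). Fix a countable subfield $k_0\subseteq k$ and a model of
$G$ over $k_0((t))$. For a finite group the prime field will do. In general,
adjoin to it the coefficients of the structure constants of the Hopf algebra
of $G$.

Consider pairs $(R,f)$, where $R$ is a domain finitely generated over $k_0$
and $f\in R[t][T]$ is monic of degree $|G|$ with discriminant invertible in
$R((t))$. Up to isomorphism there are countably many such pairs. For each of
them, $R((t))[T]/(f)$ is finite \'etale over $R((t))$. The sheaf of
$G$-actions which make this algebra a torsor is represented by a finite
\'etale $R((t))$-scheme $W_{R,f}$, since it is finite and constant wherever
both $G$ and the algebra are split. As $R((t))$ is a domain, $W_{R,f}$ has
finitely many sections. Each section gives a $G$-torsor over $R((t))$ and, by
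base change, an element of $\Delta_G(R\otimes_{k_0}k)$. We obtain countably
many families over affine $k$-schemes of finite type.

Now let $A$ be a $G$-torsor over $K((t))$. Write $A=K((t))[T]/(f)$ as in Lemma
\ref{lem:krasner}. Let $R\subseteq K$ be generated over $k_0$ by the finitely
many coefficients of $f\in K[t,T]$ and by the inverse of the lowest nonzero
coefficient of its discriminant. Then $(R,f)$ is one of our pairs, and the
action on $A$ is a $K((t))$-point of $W_{R,f}$. By Lemma \ref{lem:eisenstein},
we may enlarge $R$ so that this point comes from a section. Then $A$ is the
fiber of the corresponding family at $R\otimes_{k_0}k\to K$.
\end{proof}

\begin{rem}
The theorem applies to the functor $\Delta_G^\circ$ of torsors with connected
geometric fibers. Indeed, for $|G|\ge2$, the idempotents of a torsor which are
nowhere equal to $0$ or $1$ form a finite \'etale scheme of degree
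$2^{|G|}-2$. By Lemma \ref{lem:point}, connectedness is therefore a locally
constructible property.
\end{rem}

\section{Constructibility of the weighting functions}

In this section, we apply Lemmas \ref{lem:constructible} and
\ref{lem:primitive} to the functions that are integrated over $\Delta_G$ in
the wild McKay correspondence. Let $G$ be a finite group of order $n$ acting
linearly on $N=k[[t]]^r$. For a $G$-torsor $A$ over $K((t))$, let $\cO_A$ be
the integral closure of $K[[t]]$ in $A$ and put
\[
\Xi_A=(N\otimes_{k[[t]]}\cO_A)^G\subseteq\cO_A^r.
\]
By Galois descent, $\Xi_A$ is a free $K[[t]]$-module of rank $r$, and a matrix
$b$ whose columns form a basis of it is invertible over $A$. The rank
$\rho(A)$ of $b$ modulo a maximal ideal of $\cO_A$ does not depend on the
ideal, because $G$ permutes these ideals transitively. Written in terms of
$b$, the functions attached in \cite[Definition 9.1]{TY2} to the dual of $N$
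are
\[
v(A)=\frac1n\length_{K[[t]]}(\cO_A^r/b\cO_A^r)=\frac1n\ord\Nm(\det b),\qquad
w(A)=r-\rho(A)-v(A),
\]
where $\Nm$ is the norm from $A$ to $K((t))$.

\begin{thm}
Both $v$ and $w$ are locally constructible functions on $\Delta_G$.
\end{thm}

\begin{proof}
Call an $r\times r$ matrix \emph{admissible} if its columns lie in $\Xi_A$.
These are the matrices $bu$ with $u$ a matrix over $K[[t]]$. Hence:
\begin{enumerate}
\item $nv(A)\le m$ if and only if some admissible matrix $a$ has
$\Nm(\det a)\not\equiv0$ modulo $t^{m+1}$;
\item $\rho(A)\ge m$ if and only if some admissible matrix has an $m\times m$
minor whose characteristic polynomial is not congruent to $T^n$ modulo $t$.
\end{enumerate}
Since $nv(A)\in\NN$ and $0\le\rho(A)\le r$, it suffices to show that these two
conditions are constructible in families.

Let $A$ now be a $G$-torsor over $R((t))$, and take $U,c,e,f$ as in Lemma
\ref{lem:primitive}. For $y\in U(K)$ put $\Lambda=K[[t]][e_y]$. By Euler's
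formulas for a separable polynomial \cite[III, \S6]{Ser}, the dual of
$\Lambda$ under the trace form is $f_y'(e_y)^{-1}\Lambda$, and
$\theta=e_y^{n-1}/f_y'(e_y)$ has trace $1$. So $t^{-c}\Lambda$ contains both
$\cO_{A_y}$ and $\theta$. Every $x\in\Xi_{A_y}$ can thus be written as
$\sum_{g\in G}g(\theta x)$, with $\theta x\in(t^{-2c}\Lambda)^r$.

Let $z$ be the $r\times r$ matrix with entries
$\sum_{0\le l<n}\sum_{h\ge-2c}z_{ijlh}e^lt^h$, where the $z_{ijlh}$ are
variables, and let $R'$ be the polynomial ring over $R$ in these variables.
Put $a=\sum_{g\in G}g(z)$, where $G$ acts on the columns, viewed in
$N\otimes_{k[[t]]}A\otimes_{R((t))}R'((t))$. By the previous paragraph, the
admissible matrices for $A_y$ are exactly those specializations of $a$, along
maps $R'\to K$ extending $y$, which have integral entries.

Integrality means that the characteristic polynomials of the entries have no
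polar part. This is the vanishing of finitely many elements of $R'$. Given
integrality, the requirement on $a$ in (1) or (2) is that one of finitely many
further elements of $R'$ does not vanish. Only finitely many variables occur
in all these elements, so Lemma \ref{lem:constructible} completes the proof.
\end{proof}

\end{document}
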